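\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CH}{\mathcal H}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We prove that the algebraic middle cohomology of a very general special cubic fourfold of any discriminant is generated by a cubic surface and a rational scroll with only ordinary double points. For large discriminant it is not generated by smooth rational surfaces, which answers a question of Hassett.
\end{abstract}

\title{Singularities of Rational Surfaces on Cubic Fourfolds}
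\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our main result concerns the divisors $\CC_d$ of special cubic fourfolds. The terminology is recalled at the end of this introduction.

\begin{thm}\label{T:main}
Let $d\ge 8$ with $d\equiv 0,2\pmod 6$, and let $n\ge 50\sqrt d$ be an even integer with $3\mid n^2+d$. A general $X\in\CC_d$ contains a nodal rational scroll $T$ of degree $n$ such that $h^2$ and $[T]$ span a labelling of discriminant $d$.
\end{thm}

The double point formula $T^2=3n-2+2\Delta$ shows that $T$ has
\[
\Delta=(n^2-9n+6+d)/6
\]
nodes. In particular, the condition $3\mid n^2+d$ is necessary.

The problem of deciding which nodal scrolls lie on cubic fourfolds goes back to Hassett and Tschinkel \cite[\S7]{HT}. It is part of the problem of describing the divisors $\CC_d$, which are defined by Hodge theory, in terms of surfaces. Rational surfaces with unspecified singularities are known to generate $H^{2,2}(X,\BZ)$ (\cite{V}, \cite{MO}). To our knowledge, their singularities had been controlled for only finitely many $d$. Nuer found smooth rational surfaces for $d\le 38$ \cite{N}. Besides the scrolls of low degree in \cite{HT}, there are nodal scrolls for $d=24$ \cite{H3}, $d=26$ \cite{FV}, $d=38$ \cite{RS} and $d=42$ \cite{L}.

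Hassett and Tschinkel were especially interested in scrolls whose rulings form a curve of negative square on the variety of lines. We obtain an infinite series of these as well, of square $-2$.

\begin{thm}\label{T:ext}
Let $N\ge2$ be prime to $3$. The conclusion of Theorem \ref{T:main} holds for $d=2N^2+6$ and $n=2N$, with $\Delta=(N-1)(N-2)$.
\end{thm}

Hassett asked whether the algebraic cohomology of a special cubic fourfold is generated by \emph{smooth} rational surfaces (\cite[Question 14]{H2}; see also \cite[\S7]{N}). The answer is no, so the nodes in Theorem \ref{T:main} cannot be avoided by using other rational surfaces.

\begin{thm}\label{T:smooth}
A smooth rational surface on a cubic fourfold has degree less than $10^5$. If $d>10^{11}$ and $X\in\CC_d$ is very general, the class of every smooth rational surface on $X$ is a multiple of $h^2$.
\end{thm}

Let us outline the proofs. To construct scrolls, we specialize to a single cubic $X_0$ that contains nine planes meeting a common line $\ell$. Each plane gives a two-parameter family of residual quadric surfaces, and our limiting scrolls are chains of such quadrics glued along rulings (Sec.~\ref{sec1}). A nodal chain deforms to a nodal scroll under a mild condition on its class (Sec.~\ref{sec2}).

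The difficulty is that a chain of any length depends on only two parameters, so tangencies and triple points cannot be excluded by counting dimensions. We therefore let the chain degenerate further, until all its quadrics contain $\ell$. The limit is nonreduced, but the way its sheets separate is governed by a three-term linear recurrence. We solve this recurrence for periodic chains in Sec.~\ref{sec3}. In Sec.~\ref{sec4} we estimate it for a class of chains large enough to realize every discriminant. Theorem \ref{T:smooth} is proved independently in Sec.~\ref{sec5}.

Several ingredients come from earlier work. Smoothing a union of rational curves along a Hodge locus is the method of Bogomolov and Mumford \cite{MM}; see Ran \cite{R} for symplectic manifolds. Chen obtained nodal rational curves on K3 surfaces by controlling the singularities of a limiting curve \cite{C}. Cubics whose planes realize all discriminants appear in \cite{YY} and \cite{GN}. Sec.~\ref{sec5} follows the strategy of Ellingsrud and Peskine for $\BP^4$ \cite{EP}. Ciliberto and Di Gennaro extended their theorem to a fixed fourfold of Picard number one \cite{CD}; we need a bound independent of $X$ and prove it directly. Finally, one motivation for \cite{HT} and \cite{L} was unirationality of odd degree, for which we refer to the recent preprint \cite{O}.

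\medskip\noindent{\bf Conventions.}
\begin{enumerate}
\item The ground field is $\BC$. Cubic fourfolds are smooth, and $h$ is the hyperplane class.
\item A \emph{labelling} of $X$ is a saturated rank two sublattice of $H^{2,2}(X,\BZ)$ containing $h^2$. The cubics with a labelling of discriminant $d$ form $\CC_d$. By \cite{H1}, this is an irreducible divisor for $d$ as in Theorem \ref{T:main} and is empty otherwise. For very general $X\in\CC_d$ the labelling is all of $H^{2,2}(X,\BZ)$.
\item A \emph{nodal rational scroll} is the image of a $\BP^1$-bundle over $\BP^1$ under an immersion into $X$ which takes the fibers to lines and is one-to-one except over finitely many points. At each of these points exactly two branches meet, and they meet transversely.
\end{enumerate}

\section{A Special Cubic Fourfold and Limiting Scrolls}\label{sec1}

\subsection{The cubic and its quadrics}

We use coordinates $y_1,y_2,y_3,z_1,z_2,z_3,w$ on $\BP^5$, subject to $y_1+y_2+y_3=0$. Fix complex numbers $\kappa$ and $m_{ik}$ ($1\le i,k\le3$) which are algebraically independent over $\BQ$. Put $M_k=w-\sum_i m_{ik}z_i$ and
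\begin{gather*}
G=y_2y_3z_1+y_1y_3z_2+y_1y_2z_3+z_1z_2z_3,\\
X_0=\{G+\kappa M_1M_2M_3=0\}.
\end{gather*}
The indices $i,k$ are read modulo $3$. In Sec.~\ref{sec1} we always have $\{i,j,l\}=\{k,k',k''\}=\{1,2,3\}$.

\begin{lem}
The cubic $X_0$ is smooth.
\end{lem}

\begin{proof}
With $A_i=z_i+y_i$ and $B_i=z_i-y_i$ we have $2G=A_1A_2A_3+B_1B_2B_3$ and $\sum A_i=\sum B_i$. At a singular point of $\{G=0\}\subset\BP^4$, all $A_iA_j$ have a common value $c$ and all $B_iB_j$ equal $-c$. If $c\ne0$, the six coordinates are equal, which is absurd. So $c=0$. This leaves nine points, and $z\neq0$ at each of them.

By Bertini's theorem, a singular point of $X_0$ satisfies $M_1M_2M_3=0$. Differentiating in $w$ shows that two of the $M_k$ vanish there. Then $(y,z)\ne0$ and $dG=0$. But no difference $M_k-M_{k'}$ vanishes at any of the nine points.
\end{proof}

The cubic $X_0$ contains the line $\ell=\{z=w=0\}$ and the nine planes
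\[
P_{ik}=\{y_i=z_i=M_k=0\}.
\]
The plane $P_{ik}$ meets $\ell$ at the point $o_i$ where $y_i=0$. For $u=(\eta,\xi)\in\BC^2$, the $3$-space
\[
\Lambda_{ik}(u)=\{z_i=\eta y_i,\ M_k=\xi y_i\}
\]
cuts $X_0$ in $P_{ik}$ and the quadric $Q_{ik}(u)$ with equation
\begin{equation}\label{e:quadric}
y_jz_l+y_lz_j+\eta(y_jy_l+z_jz_l)+\kappa\xi M_{k'}M_{k''}=0 .
\end{equation}
The conics $Q_{ik}(u)\cap P_{ik}$ belong to a net, which has no base points because $X_0$ is smooth.

Let $F$ be the variety of lines on $X_0$. It is a smooth holomorphic symplectic fourfold \cite{BD}. The quadric $Q_{ik}(0)$ is smooth and contains $\ell$. For small $u$, the ruling containing $\ell$ deforms to a ruling of $Q_{ik}(u)$, which is a conic $C_{ik}(u)\subset F$.

\begin{lem}\label{L:step}
Near $[\ell]$, the conics $C_{ik}(u)$ are the fibers of a submersion $u\colon D_{ik}\to\BC^2$, where $D_{ik}\subset F$ is a smooth hypersurface. The hypersurfaces $D_{ik}$ and $D_{jk'}$ meet transversely, and both $u=(\eta,\xi)$ and $u'=(\eta',\xi')$ are local coordinates on their intersection. To first order they are related by
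\begin{equation}\label{e:step}
\xi=\mu_i\eta+\mu_l(\eta+\eta'),\qquad
-\xi'=\mu_j\eta'+\mu_l(\eta+\eta'),
\end{equation}
where $\mu_r=m_{rk'}-m_{rk}$. The linear map $u\mapsto u'$ defined by \eqref{e:step} has determinant $1$ and entries in $\mu_l^{-1}\BZ[m]$.
\end{lem}

\begin{proof}
A line near $\ell$ is given by expressing $z_1,z_2,z_3,w$ as linear forms in $y$. The linearized equation of $F$ is $y_2y_3z_1+y_1y_3z_2+y_1y_2z_3=0$. Hence $T_{[\ell]}F$ consists of the forms $z_r=q_ry_r$ with $q_1+q_2+q_3=0$, with $w$ arbitrary.

For a line in $\Lambda_{ik}(u)$, the parameter $u$ is a linear function of the forms $z_r,w$. So $D_{ik}$ is smooth, and its tangent space is the hyperplane $M_k\in\BC y_i$. On the intersection of two such hyperplanes we have $q_i=\eta$, $q_j=\eta'$, $q_l=-\eta-\eta'$ and
\[
\xi y_i-\xi'y_j=M_k-M_{k'}=\sum_r\mu_rq_ry_r .
\]
This is \eqref{e:step}. Thus $\eta,\eta'$ are coordinates on that intersection, and
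\[
d\eta\wedge d\xi=\mu_l\,d\eta\wedge d\eta'=d\eta'\wedge d\xi' .
\]
The remaining assertions follow.
\end{proof}

In particular, the conics of $D_{ik}$ are transverse to $D_{jk'}$ near $[\ell]$.

\subsection{Chains of quadrics}

\begin{defn}
A \emph{word} is a sequence of \emph{letters} $(i_a,k_a)$, $1\le a\le N$, with $i_a\ne i_{a+1}$ and $k_a\ne k_{a+1}$.
\end{defn}

Fix a word, and abbreviate the subscript $i_ak_a$ to $a$. By Lemma \ref{L:step}, a small $u_1$ determines $u_2,\dots,u_N$ such that the conics $C_a=C_a(u_a)$ and $C_{a+1}$ meet at a point $[\ell_a]$ near $[\ell]$. We call the quadrics $Q_a=Q_a(u_a)$ a \emph{chain}, and write $\Lambda_a=\Lambda_a(u_a)$.

Each $u_a=(\eta_a,\xi_a)$ is an invertible holomorphic germ in $u_1$. We write $\bar u_a=(\bar\eta_a,\bar\xi_a)$ for its linear part. Note that $\bar\eta_a$ and $\bar\eta_{a+1}$ are linearly independent.

\begin{defn}
A chain is \emph{nodal} if
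\begin{enumerate}
\item $Q_a\cap Q_{a+1}=\ell_a$ as schemes;
\item $Q_a\cap Q_b$ is finite and reduced (possibly empty) for $|a-b|\ge2$;
\item no three of the $Q_a$ have a common point;
\item each conic $Q_a\cap P_a$ is smooth.
\end{enumerate}
\end{defn}

\begin{prop}\label{P:crit}
A word has nodal chains if it satisfies the following conditions.
\begin{enumerate}
\item[(A)] If $a\ne b$ and $i_a=i_b$, then $\bar\eta_a\ne\bar\eta_b$.
\item[(B)] If $i_a,i_b,i_c$ are distinct, then $\bar\eta_a+\bar\eta_b+\bar\eta_c\ne0$.
\item[(C)] If $b\ge a+2$, $i_a\ne i_b$ and $k_a\ne k_b$, then $\bar u_a,\bar u_b$ do not identically satisfy the system \eqref{e:step} for the letters $(i_a,k_a)$, $(i_b,k_b)$.
\item[(D)] If $a<b<c$ carry the same letter, then $\det(u_b-u_a,u_c-u_a)$ is not the zero germ.
\end{enumerate}
\end{prop}

\begin{proof}
Take $u_1=tv$ with $v$ general and $t\ne0$ small, and evaluate all linear parts at $v$. The conics $Q_a\cap P_a$ are smooth by Bertini's theorem. We first examine $Q_a\cap Q_b$ for $a\ne b$, where $a$ carries the letter $(i,k)$.

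\smallskip\noindent
\underline{Case 1: $b$ carries $(i,k)$.}
Here $\Lambda_a\cap\Lambda_b=P_a$. As $t\to0$, the scheme $Q_a\cap Q_b$ tends to the subscheme of $P_a$ given by
\[
y_j(z_l-z_j)=(\bar\eta_a-\bar\eta_b)(z_jz_l-y_j^2)
+\kappa(\bar\xi_a-\bar\xi_b)M_{k'}M_{k''}=0 .
\]
If we set $\kappa=0$, then by (A) this becomes the four reduced points
\begin{equation}\label{e:four}
(y_j:z_j:z_l)=(0:1:0),\ (0:0:1),\ (\pm1:1:1).
\end{equation}
So it consists of four reduced points for our $\kappa$ as well, and so does $Q_a\cap Q_b$. By (A) again, none of these points tends to $o_i$.

\smallskip\noindent
\underline{Case 2: $b$ carries $(i,k')$.}
Since $\eta_a\neq\eta_b$, we have $y_i=z_i=M_k=M_{k'}=0$ on $\Lambda_a\cap\Lambda_b$. By \eqref{e:quadric}, a point of $Q_a\cap Q_b$ is one of the points \eqref{e:four}. But $M_k-M_{k'}=\mu_jz_j+\mu_lz_l$ vanishes at none of them. Hence $Q_a\cap Q_b=\emptyset$.

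\smallskip\noindent
\underline{Case 3: $b$ carries $(j,k)$.}
Now $\Lambda_a\cap\Lambda_b$ is a line, which tends to
\[
z_i=z_j=M_k=\bar\xi_ay_i-\bar\xi_by_j=0 .
\]
Since $\bar\xi_a\ne0$, the forms $y_j,z_l$ are coordinates on the limit line, and the equation of $Q_a$ tends to $y_jz_l=0$. Hence $Q_a\cap Q_b$ is a subscheme of two reduced points.

Moreover $Q_b\cap P_a=\emptyset$. Indeed, $\xi_b\ne0$, so $\Lambda_b\cap P_a$ is the point $y=z_i=z_j=M_k=0$. There the equation of $Q_b$ takes the value $\kappa\xi_bM_{k'}M_{k''}\ne0$.

\smallskip\noindent
\underline{Case 4: $b$ carries $(j,k')$.}
Now $\Lambda_a\cap\Lambda_b$ is a line tending to $\ell$. On it we have $z_i=\eta_ay_i$, $z_j=\eta_by_j$ and
\[
\mu_lz_l=(\xi_a-\mu_i\eta_a)y_i-(\xi_b+\mu_j\eta_b)y_j .
\]
If $|a-b|=1$, this line is the common ruling, so it equals $Q_a\cap Q_b$. Otherwise, the equations of $Q_a$ and $Q_b$ restrict to $y_jL+O(t^3)$ and $y_iL+O(t^3)$, where $L=z_l+(\eta_a+\eta_b)y_l$. Explicitly,
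\[
\mu_lL=\big(\xi_a-\mu_i\eta_a-\mu_l(\eta_a+\eta_b)\big)y_i
-\big(\xi_b+\mu_j\eta_b+\mu_l(\eta_a+\eta_b)\big)y_j .
\]
By (C), $L/t$ has a nonzero limit. So $Q_a\cap Q_b$ has length at most one. In either situation $Q_b\cap P_a$ is at most one point, which tends to $o_i$.

\smallskip
It remains to exclude a common point of $Q_a,Q_b,Q_c$. Suppose first that $i_a,i_b,i_c$ are distinct. At a common point, $z$ and $w$ are $O(t)|y|$, so we may assume $|y|=1$. The three equations \eqref{e:quadric} give
\[
y_jy_l(\eta_a+\eta_b+\eta_c)=O(t^3)\qquad\text{for all }j\ne l .
\]
The three products $y_jy_l$ have no common zero on $\ell$, so this contradicts (B).

Suppose next that $i_a=i_b=i$. By Case 2 we may assume that $k_a=k_b$, so that $Q_a\cap Q_b$ lies in $P_a$ and stays away from $o_i$. If $c$ carries a different letter, Cases 2, 3 and 4 show that $Q_c$ misses $Q_a\cap Q_b$. If it carries the same letter, then by (D) the three conics span the net on $P_a$, which has no base points.
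\end{proof}

We will check these conditions by means of a recurrence. Put
\[
s_a=\bar\eta_a+\bar\eta_{a+1},\qquad
\beta_a=m_{l,k_{a+1}}-m_{l,k_a},\qquad
\gamma_a=m_{i_a,k_{a+1}}-m_{i_a,k_{a-1}},
\]
where $l$ is the index other than $i_a$ and $i_{a+1}$. The system \eqref{e:step} gives two expressions for $\bar\xi_a$, one from each neighbor. Comparing them, we get
\begin{equation}\label{e:rec}
\beta_{a-1}s_{a-1}+\beta_as_a+\gamma_a\bar\eta_a=0\qquad(1<a<N).
\end{equation}

\section{Deformation of a Nodal Chain}\label{sec2}

For a chain $Q_1,\dots,Q_N$, put $T_a=[Q_1]+\dots+[Q_a]\in H^4(X_0,\BZ)$. This section proves the following theorem and expresses its hypotheses in terms of the word.

\begin{thm}\label{T:def}
Suppose that the chain is nodal, that $h^2$ and $T_N$ span a labelling of discriminant $d$, and that this labelling contains none of $T_1,\dots,T_{N-1}$. Then the conclusion of Theorem \ref{T:main} holds for $d$ and $n=2N$.
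\end{thm}

\subsection{Proof of Theorem \ref{T:def}}

The curve $C=C_1\cup\dots\cup C_N\subset F$ is a nodal chain of smooth rational curves. We first compute the cohomology of its normal bundle $\CN$.

No line of $C_a$ lies in $P_a$, since $Q_a\cap P_a$ is smooth. So for $u$ near $u_a$, every line of $C_a(u)$ spans $\Lambda_a(u)$ together with $P_a$, and $u$ is a holomorphic function of the line. It follows that these conics sweep out a smooth hypersurface $D_a$ along the whole of $C_a$. The normal bundle of $C_a$ in $D_a$ is a trivial subbundle of rank two of $\CN_{C_a/F}$.

At the node $p=[\ell_a]$, the curve $C_{a+1}$ is transverse to $D_a$ and $C_a$ is transverse to $D_{a+1}$. So the fibers of both trivial subbundles map isomorphically onto $T_pF/T_pC\subset\CN|_p$. These subbundles therefore glue to a subbundle of $\CN$, which is trivial because $C$ is a tree. Since $K_F=0$, we obtain
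\[
0\to\CO_C^{\oplus2}\to\CN\to\omega_C\to0 .
\]
Hence $h^0(\CN)=2$ and $\chi(\CN)=1$.

Let $U\subset\BP^{55}$ be the space of smooth cubics, and let $U_d\subset U$ be the irreducible divisor over $\CC_d$. Consider the relative Hilbert scheme of the family of varieties of lines over $U$, and let $\CH$ be an irreducible component through $[C]$. By \cite[I.2.15]{K},
\[
\dim\CH\ge\chi(\CN)+\dim U=56 .
\]
The fiber of $\CH\to U$ has dimension at most $2$ at $[C]$, so the image has dimension at least $54$. The class of the surface swept out by the lines of a member of $\CH$ is locally constant. Together with $h^2$ it therefore spans a labelling of discriminant $d$. So $\CH$ maps into $U_d$ and dominates it.

A general member of $\CH$ is a nodal curve of arithmetic genus $0$. If it were reducible, one of the nodes $[\ell_a]$ would persist along a very general arc through $[C]$. Then $T_a$ would remain algebraic on a very general member of $U_d$, and so would lie in the labelling. This is excluded. Hence a general member of $\CH$ is a smooth rational curve.

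Finally, let $\mathcal S\to\mathcal X$ be the map, over $\CH$, from the universal $\BP^1$-bundle to the universal cubic. Over $[C]$ it is unramified, because $Q_a\cap Q_{a+1}=\ell_a$ as schemes. After shrinking $\CH$ it is unramified everywhere. The diagonals are then open and closed in the double and triple fiber products of $\mathcal S$ over $\mathcal X$, so their complements are proper over $\CH$. Over $[C]$ the first complement is finite and reduced, and the second is empty. Both properties are open on $\CH$. So a general member of $\CH$ sweeps out a nodal rational scroll of degree $2N$. \qed

\subsection{The class of a chain}

Let $\omega=e^{2\pi\sqrt{-1}/3}$ and $\theta=1-\omega$. For a word and $1\le a\le N$, define elements of $\BZ[\omega]$ by
\[
\alpha_i(a)=\sum_{b\le a,\ i_b=i}\omega^{k_b},\qquad
\sigma(a)=\alpha_1(a)+\alpha_2(a)+\alpha_3(a).
\]
We write $\alpha_i=\alpha_i(N)$ and $\sigma=\sigma(N)$.

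\begin{lem}\label{L:class}
The following hold for every word.
\begin{enumerate}
\item The Gram determinant of $h^2$ and $T_N$ is
\begin{equation}\label{e:disc}
d=6\big(|\alpha_1|^2+|\alpha_2|^2+|\alpha_3|^2\big)+2|\sigma|^2 .
\end{equation}
\item If $T_a-cT_N\in\BQ h^2$ with $c\in\BQ$, then $\alpha_i(a)=c\alpha_i$ for all $i$.
\item Suppose that there is no prime number $p\neq3$ with $\alpha_1\equiv\alpha_2\equiv\alpha_3\pmod p$, and that either $9\nmid d$ or $\sigma=\theta$. Then $h^2$ and $T_N$ span a labelling.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\langle x,x'\rangle=3\,x\cdot x'-(x\cdot h^2)(x'\cdot h^2)$. Then $h^2$ is in the kernel of this form, and $d=\langle T_N,T_N\rangle$. Two planes in a cubic fourfold have intersection number $3$, $-1$, $1$ or $0$ according as they are equal, meet in a line, meet in a point, or are disjoint. For our planes these four cases occur when the letters are equal, share only $i$, share only $k$, or share nothing. So for any two letters
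\[
\langle P_{ik},P_{i'k'}\rangle=(3\delta_{ii'}+1)\Tr(\omega^{k-k'}).
\]
Since $[Q_a]=h^2-[P_a]$, this gives (1). The same computation applied to $T_a-cT_N$ gives (2).

If the conclusion of (3) fails, then $T_N\equiv ch^2$ modulo $pH^4(X_0,\BZ)$ for an integer $c$ and a prime $p$. Hence $p^2\mid d$, and $p$ divides every
\[
\langle T_N,P_{ik}\rangle=-\Tr\big((3\alpha_i+\sigma)\omega^{-k}\big).
\]
If $p\ne3$, the trace form is nondegenerate modulo $p$, so the $\alpha_i$ are congruent modulo $p$, contrary to the hypothesis. If $p=3$, then $\sigma=\theta$, and $3$ must divide
\[
T_N\cdot(P_{i3}-P_{i1})=-\tfrac13\Tr\big((3\alpha_i+\theta)\bar\theta\big)
=-\Tr(\alpha_i\bar\theta)-2 .
\]
This is impossible, since $\Tr(\bar\theta\,\BZ[\omega])=3\BZ$.
\end{proof}

\section{Periodic Chains}\label{sec3}

Here we consider the word $i_a\equiv k_a\equiv a\pmod 3$, which we extend to all $a\in\BZ$.

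\begin{thm}\label{T:per}
The periodic word has nodal chains of every length.
\end{thm}

\begin{proof}
We apply Proposition \ref{P:crit}. The sequence $\beta_a$ has period $3$, the numbers $\beta_1,\beta_2,\beta_3$ are algebraically independent, and $\gamma_a=-\beta_{a+1}$. Put $S_a=\bar\eta_{a-1}+\bar\eta_a+\bar\eta_{a+1}$. Subtracting two consecutive instances of \eqref{e:rec} gives $\beta_{a+1}S_{a+1}=\beta_{a+2}S_a$. So there is a linear form $\lambda$ with
\[
S_a=\beta_{a+1}\lambda,\qquad
\bar\eta_{a+3}-\bar\eta_a=(\beta_a-\beta_{a+2})\lambda .
\]
If $\lambda$ were zero, \eqref{e:rec} would give $(\beta_1-\beta_2)\bar\eta_1+(\beta_1-\beta_3)\bar\eta_2=0$. Hence $\lambda\ne0$, and (A) follows.

The sum in (B) is $\lambda$ times an integral combination of $\beta_1,\beta_2,\beta_3$ whose coefficients add up to $1$, so it is nonzero. If (C) failed, we would have $\bar u_b=\bar u_{a\pm1}$ with $b\equiv a\pm1\pmod3$ and $b\ne a\pm1$, which contradicts (A).

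Condition (D) cannot be seen to first order. By symmetry we may consider the letter $(1,1)$. Let $\varphi$ be the germ $u_1\mapsto u_4$. We must show that $u,\varphi^r(u),\varphi^s(u)$ are not always collinear, for $0<r<s$.

Consider the lines near $\ell$ in $\BP^5$ which meet $P_{11}$, $P_{22}$ and $P_{33}$. On such a line $z_i=q_iy_i$ and $M_i=p_iy_i$ for $i=1,2,3$. Computing $M_1-M_2$ and $M_1-M_3$ gives
\[
p_1=(m_{12}-m_{11})q_1-\beta_1q_3=(m_{13}-m_{11})q_1+\beta_3q_2 .
\]
So these lines are parameterized linearly by $u=(q_1,p_1)$, and they satisfy $\beta_2q_1+\beta_3q_2+\beta_1q_3=0$. Such a line lies on $X_0$ if and only if
\[
f(u):=q_1+q_2+q_3+q_1q_2q_3+\kappa p_1p_2p_3=0 .
\]
The linear part of $f$ is nonzero, and no $q_i$ vanishes identically on its kernel. Since $\kappa$ is transcendental over $\BQ(m)$, the cubic part of $f$ is nonzero on this kernel. So $\{f=0\}$ is a smooth germ of a curve which is not a line. It is fixed pointwise by $\varphi$, because the corresponding lines lie on $D_{11}\cap D_{22}\cap D_{33}$.

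Write $\varphi(u)=u+f(u)V(u)$. By (A), $V(0)\neq0$. The symplectic form of $F$, pulled back to the $\BP^1$-bundle of conics $C_{ik}(u)$, descends to a nondegenerate $2$-form in $u$. These forms agree on the intersections $D_{ik}\cap D_{jk'}$, so $\varphi$ preserves a $2$-form. Hence $\det d\varphi=1+df(V)$ equals $1$ along $\{f=0\}$. In other words, $V$ is tangent to this curve, and $f\circ\varphi=f+gf^2$ for some holomorphic $g$.

Let $V'$ be the derivative of $V$ in the direction $V$. By induction on $r$,
\[
\varphi^r(u)-u=rfV+\binom r2f^2(V'+gV)+O(f^3).
\]
Therefore
\[
\det\big(\varphi^r(u)-u,\varphi^s(u)-u\big)=\tfrac12rs(s-r)f^3\det(V,V')+O(f^4).
\]
Since $\{f=0\}$ is not a line, $\det(V,V')$ does not vanish identically on it. This proves (D).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}]
For the periodic word of length $N$ we have $\alpha_i=n_i\omega^i$, where $(n_1,n_2,n_3)$ is $(r+1,r,r)$ or $(r+1,r+1,r)$, and $\sigma$ is a unit. By \eqref{e:disc}, $d=2N^2+6$, which is prime to $3$.

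If the $\alpha_i$ were congruent modulo $p$, then $p$ would divide all the $n_i$, which are coprime. Since they are coprime, no shorter initial segment has letter counts proportional to $(n_1,n_2,n_3)$. By Lemma \ref{L:class} and Theorem \ref{T:per}, the hypotheses of Theorem \ref{T:def} hold.
\end{proof}

\section{Sparse Chains}\label{sec4}

\begin{defn}
Let $J\subset\{1,\dots,N\}$ be a set containing $1$ and $N>1$, any two elements of which differ by at least $4$. A word is \emph{sparse} if, for such a set $J$,
\begin{enumerate}
\item $i_a=3$ for $a\in J$, while for $a\notin J$ we have $i_a=1$ if $a$ is odd and $i_a=2$ if $a$ is even;
\item modulo $3$, we have $k_1\equiv 0$, $k_a\equiv a$ for $1<a<N$, and $k_N\equiv N$ or $N+1$.
\end{enumerate}
\end{defn}

\begin{thm}\label{T:sparse}
Every sparse word has nodal chains.
\end{thm}

\subsection{Proof of Theorem \ref{T:sparse}}

We regard the $m_{ik}$ and $\bar\eta_1,\bar\eta_2$ as indeterminates, and replace $m_{3k}$ by $\varepsilon m_{3k}$ for all $k$. The \emph{order} of a rational function will mean the order of its pole at $\varepsilon=0$.

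Divide $\{1,\dots,N\}$ into \emph{blocks}. These are $\{1,2\}$, $\{N-1,N\}$, the triples $\{a-1,a,a+1\}$ for the other $a\in J$, and singletons. Of two consecutive blocks at least one is a singleton. Let $\nu(a)$ be the number of blocks preceding the block of $a$. The coefficients of \eqref{e:rec} behave as follows.
\begin{itemize}
\item $\beta_a$ has order $0$ if $a$ and $a+1$ are in the same block, and order $-1$ otherwise.
\item $\gamma_a$ is divisible by $\varepsilon$ for $a\in J$. We have $\gamma_2=0$, and $\gamma_{N-1}=0$ if $k_N\equiv N+1$. All other $\gamma_a$ have order $0$.
\end{itemize}

\begin{lem}\label{L:order}
The order of $\bar\eta_a$ is $\nu(a)$. For $a\in J\setminus\{1,N\}$ we have $\bar\eta_{a-1}\ne\bar\eta_{a+1}$. The order of $s_a$ is $\nu(a+1)$, with one exception: if $\gamma_{N-1}=0$, then $s_{N-1}$ has order $\nu(N)-1$, and $\bar\eta_{N-2}+s_{N-1}\ne0$.
\end{lem}

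\begin{proof}
The assertions hold in the first block. Since $\beta_2s_2=-\beta_1s_1$, both $s_2$ and $\bar\eta_3$ have order $1$. Let $p$ be the first element of a later block, and suppose that $s_{p-1}$ and $\bar\eta_p$ have order $\nu=\nu(p)$. Write $\sim$ for equality up to terms of order less than $\nu$. By \eqref{e:rec},
\[
\beta_ps_p\sim-\gamma_p\bar\eta_p .
\]
If the block is $\{p\}$, it follows that $s_p$ and $\bar\eta_{p+1}$ have order $\nu+1$.

If the block is $\{p,p+1,p+2\}$, then \eqref{e:rec} gives in turn
\begin{gather*}
\bar\eta_{p+1}\sim-\Big(1+\frac{\gamma_p}{\beta_p}\Big)\bar\eta_p,\qquad
s_{p+1}\sim\frac{\gamma_p}{\beta_{p+1}}\bar\eta_p,\\
\bar\eta_{p+2}\sim\Big(1+\frac{\gamma_p}{\beta_p}+\frac{\gamma_p}{\beta_{p+1}}\Big)\bar\eta_p,\\
\beta_{p+2}s_{p+2}\sim-\gamma_p\gamma_{p+2}
\Big(\frac1{\gamma_p}+\frac1{\gamma_{p+2}}+\frac1{\beta_p}+\frac1{\beta_{p+1}}\Big)\bar\eta_p .
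\end{gather*}
Here $\gamma_p,\gamma_{p+2}$ involve only one of the first two rows of $(m_{ik})$, and $\beta_p,\beta_{p+1}$ involve only the other. Also $\beta_p+\beta_{p+1}\ne0$. So all the displayed coefficients are nonzero, and the one for $\bar\eta_{p+2}$ is not $1$. This proves the assertions in the block and shows that $s_{p+2}$ and $\bar\eta_{p+3}$ have order $\nu+1$.

If $p=N-1$, the formulas for $s_p$ and $\bar\eta_{p+1}$ still hold, and they suffice unless $\gamma_{N-1}=0$. In that case $\beta_{N-1}s_{N-1}=-\beta_{N-2}s_{N-2}$. So $s_{N-1}$ has order $\nu-1$, and it is linearly independent of $\bar\eta_{N-2}$.
\end{proof}

We now check the four conditions of Proposition \ref{P:crit}.

(A) Two indices with $i_a=i_b$ either lie in different blocks or are the ends of a triple. Lemma \ref{L:order} applies in both cases.

(B) Let $a<b<c$. At most two values of $i$ occur in a block, so $\nu(a)<\nu(c)$. If also $\nu(b)<\nu(c)$, the sum has order $\nu(c)$. Otherwise $c=b+1$ and the sum is $\bar\eta_a+s_b$. Here $s_b$ has larger order than $\bar\eta_a$, unless we are in the exceptional case of Lemma \ref{L:order} with $a=N-2$. The lemma covers that case too.

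(C) Suppose that $\bar u_a,\bar u_b$ satisfy \eqref{e:step}. The indices $a,b$ lie in different blocks. The form
\[
\bar\xi_a=(m_{i_a,k_{a+1}}-m_{i_a,k_a})\bar\eta_a+\beta_as_a
\]
has order at most $\nu(a)$. By the first equation of \eqref{e:step}, so does $\mu_l\bar\eta_b$, where $l$ is the index other than $i_a,i_b$. This forces $l=3$ and $\nu(b)=\nu(a)+1$. Thus $a,b\notin J$ lie in consecutive blocks, one of which is a singleton. Since $b\ge a+2$, we get $b=a+3$. Then $k_a=k_b$, a contradiction.

(D) The indices $a<b<c$ lie in three different blocks. Write $\bar u_b=(1+M)\bar u_a$ and $\bar u_c=(1+M')\bar u_a$. Both $1+M$ and $1+M'$ have determinant $1$, and $0,M,M'$ are distinct by (A). If (D) fails, then $\det(Mv,M'v)=0$ for all $v$.

If $M$ were invertible, we would get $M'=\rho M$ with $\rho\ne0,1$. The quadratic polynomial $\det(1+xM)-1$ would then vanish at $0$, $1$ and $\rho$, which is impossible. So $M$ is singular, and likewise $M'$. The determinant condition makes them nilpotent, and they have the same image. Hence $M^2=M'M=0$, and $\bar u_c=(1+M'-M)\bar u_b$.

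By Lemma \ref{L:step}, the entries of $M$ have order at most $\nu(b)-\nu(a)$, and those of $M'-M$ have order at most $\nu(c)-\nu(b)$. So the entries of $M'$ have order less than $\nu(c)-\nu(a)$. Since $\bar u_a$ has order $\nu(a)$, the form $\bar\eta_c$ has order less than $\nu(c)$. This contradicts Lemma \ref{L:order}. \qed

\subsection{Representation of the discriminant}

\begin{lem}\label{L:arith}
Let $d$ be as in Theorem \ref{T:main}. Let $\sigma$ be any unit of $\BZ[\omega]$ if $d\equiv2\pmod6$, let $\sigma=\theta$ if $d\equiv0,6\pmod{18}$, and let $\sigma=0$ if $d\equiv12\pmod{18}$. Then \eqref{e:disc} has a solution in $\BZ[\omega]$ such that $\alpha_1+\alpha_2+\alpha_3=\sigma$, $\alpha_3\ne1$, and there is no prime number $p\ne3$ with $\alpha_1\equiv\alpha_2\equiv\alpha_3\pmod p$.
\end{lem}

\begin{proof}
Let $e>0$ be prime to $3$. By Liouville's formula \cite{W}, the equation $|x_1|^2+|x_2|^2=e$ has $12\sum_{r\mid e}r$ solutions in $\BZ[\omega]^2$. By M\"obius inversion, exactly $12e\prod_{p\mid e}(1+1/p)>0$ of them are primitive, that is, not divisible by any prime number.

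We look for a solution of the form
\[
\alpha_i=(\sigma+\omega^i\tau x_1+\omega^{2i}\tau x_2)/3,
\]
where $\tau=1$ if $3\nmid d$ and $\tau=\theta$ otherwise. Then $\sum\alpha_i=\sigma$, and \eqref{e:disc} becomes $|x_1|^2+|x_2|^2=e$. In the three cases of the lemma, $e$ equals $d/2-2$, $d/6-2$ and $d/6$ respectively. It is always positive and prime to $3$, so we may take a primitive solution. We then multiply $x_1$ and $x_2$ by units to make the $\alpha_i$ integral.

If $3\nmid d$, then $e\equiv2\pmod3$, so $x_1,x_2$ are prime to $\theta$. The six units represent all invertible classes modulo $3$. Hence we can arrange $x_1\equiv x_2\equiv\sigma\pmod3$, which suffices.

If $3\mid d$, we need $\sigma/\theta+x_1+x_2\equiv0$ in $\BZ[\omega]/\theta=\BZ/3$. For $e\equiv2\pmod 3$ both $x_j$ are nonzero modulo $\theta$, and changes of sign give $x_1+x_2$ any value. For $e\equiv1\pmod3$ we have $\sigma=\theta$ and exactly one $x_j$ is nonzero modulo $\theta$. We make it $-1$.

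Finally, $\tau x_j=\sum_i\omega^{-ij}\alpha_i$. So if the $\alpha_i$ were congruent modulo $p\ne3$, then $p$ would divide $x_1$ and $x_2$. Since $\sigma\ne3$, we can permute the $\alpha_i$ so that $\alpha_3\ne1$.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{T:main}}

Let $N=n/2$, so that $3\mid N$ if and only if $3\mid d$. Take $k_N\equiv N+1$ if $d\equiv12\pmod{18}$, and $k_N\equiv N$ otherwise. For any sparse word and $a<N$,
\begin{equation}\label{e:sigma}
\sigma(a)=1,\ -\omega,\ \theta\qquad\text{for } a\equiv1,\ 2,\ 0\pmod3
\end{equation}
respectively. It follows that $\sigma=\sigma(N)$ is as in Lemma \ref{L:arith}. Let $\alpha_1,\alpha_2,\alpha_3$ be given by that lemma. We choose $J$ so as to realize these values.

Let $\alpha_1^0$ and $\alpha_2^0$ be the sums of $\omega^a$ over the odd and the even $a$ with $1<a<N$. Both have absolute value at most $1$. We need
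\[
\sum_{a\in J\setminus\{1,N\},\ a\equiv i\ (\mathrm{mod}\ 2)}\omega^a=\alpha_i^0-\alpha_i
\qquad(i=1,2).
\]
The value $\alpha_3$ is then automatic. Every $x\in\BZ[\omega]$ is a sum of at most $2|x|$ cube roots of unity, since it is a nonnegative integral combination of two of them. So it suffices that the elements of $J\setminus\{1,N\}$ realize a certain list of $r$ residues modulo $6$, where
\[
r\le2(|\alpha_1|+|\alpha_2|+2)\le2\sqrt{d/3}+4 .
\]
Starting from $N$ and moving down in steps of size between $4$ and $9$, we can realize this list in any order. There is enough room, because $N\ge25\sqrt d\ge9r+5$ for $d\ge8$.

We choose the order so that
\begin{equation}\label{e:tail}
\sum_{b\in J,\ b>a}\omega^{k_b}\ne0\qquad(1\le a<N).
\end{equation}
This is possible for the following reason. A sum of cube roots of unity vanishes only if the three roots occur equally often. The full sum over $J\setminus\{1\}$ is $\alpha_3-1\ne0$. So we take first all terms equal to $\omega^{k_N}$, then all copies of a root that occurs a different number of times, and then the rest.

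By Lemma \ref{L:class}, $h^2$ and $T_N$ span a labelling of discriminant $d$. Suppose that it contains $T_a$ for some $a<N$. Then $\alpha_i(a)=c\alpha_i$ and $\sigma(a)=c\sigma$ for some $c\in\BQ$. The three values in \eqref{e:sigma} are nonzero and pairwise independent over $\BQ$. So $\sigma\ne0$ is one of them, and $c=1$. But $\alpha_3(a)=\alpha_3$ contradicts \eqref{e:tail}.

By Theorem \ref{T:sparse} our word has a nodal chain, and Theorem \ref{T:def} completes the proof. \qed

\section{Smooth Rational Surfaces}\label{sec5}

In this section we prove Theorem \ref{T:smooth}. Let $S\subset X$ be a smooth rational surface of degree $n$, with hyperplane class $H$, canonical class $K$ and sectional genus $\pi$. From $c_1(T_X)=3h$, $c_2(T_X)=6h^2$ and Noether's formula we get
\begin{equation}\label{e:self}
S^2=6n+3HK+2K^2-12 .
\end{equation}
The Hodge--Riemann relations give $S^2\ge n^2/3$.

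Suppose that $n\ge10^5$. Put $s=1$ if $S$ lies on a hyperplane, $s=2$ if it lies on a quadric but on no hyperplane, and $s=3$ otherwise.

\subsection{Two estimates}

\begin{lem}\label{L:genus}
We have $\pi\ge n^2/(6s)-3n$.
\end{lem}

\begin{proof}
Since $2\pi-2=n+HK$, it suffices to show that
\begin{equation}\label{e:HK}
sHK\ge S^2-(5s+1)n .
\end{equation}
For $s=3$ this follows from \eqref{e:self} and $K^2\le9$.

For $s\le2$, the surface $S$ lies on an integral divisor in $|\CO_X(s)|$. This divisor is not singular along $S$, because its curve section has arithmetic genus at most $4$. The differential of its equation is therefore a nonzero section of $E=\CN_{S/X}^\vee(s)$. We have
\[
c_1(E)=(2s-3)H-K,\qquad c_2(E)=S^2-s(3n+HK)+s^2n .
\]
Let $B$ be the divisorial part of the zero scheme of this section, and let $Z$ be the finite zero scheme of the resulting section of $E(-B)$. The full zero scheme is cut out by the $2\times2$ minors of a Jacobian matrix, which have degree $s+1$. So $\mathcal I_Z((s+1)H-B)$ is globally generated, and $\deg Z\le((s+1)H-B)^2$. Hence
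\[
c_2(E)=\deg Z+B(c_1(E)-B)\le(s+1)^2n-(K+5H)B\le(s+1)^2n,
\]
because $K+3H$ is nef. This is \eqref{e:HK}.
\end{proof}

\begin{lem}\label{L:hilb}
The Hilbert function of the intersection $\Gamma$ of $S$ with a general $3$-space satisfies $h_\Gamma(i)\ge\min(n,3si)-125$.
\end{lem}

\begin{proof}
Let $S'\subset\BP^4$ be the projection of $S$ from a general point, and let $\Gamma'$ be a general plane section of $S'$. Then $h_\Gamma\ge h_{\Gamma'}$. The set $\Gamma'$ is in uniform position \cite[Ch.~3]{Har}. That is, subsets of equal size have equal Hilbert functions, and consequently
\[
h_{\Gamma'}(i+j)\ge\min\big(n,h_{\Gamma'}(i)+h_{\Gamma'}(j)-1\big).
\]
If $\Gamma'$ lies on no curve of degree $15$, then $h_{\Gamma'}(15)=136$. So $h_{\Gamma'}(15r)\ge\min(n,135r+1)$ for all $r$, which gives the lemma.

Otherwise let $e\le15$ be the least degree of a curve containing $\Gamma'$. This curve is integral by uniform position, and it is unique by B\'ezout's theorem. If $ei<n$, every form of degree $i$ vanishing on $\Gamma'$ vanishes on the curve, so $h_{\Gamma'}(i)\ge ei-e(e-3)/2$. Hence $h_{\Gamma'}(i)\ge\min(n,ei)-105$ for all $i$. It remains to show that $e\ge3s$.

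We use the classical lifting argument (cf.~\cite{GP}). Write the planes of $\BP^4$ as $x_3=a\cdot x$, $x_4=b\cdot x$, where $x=(x_0,x_1,x_2)$. By uniqueness, our curves are defined by an irreducible polynomial $\Phi(x;a,b)$ of degree $e$ in $x$. The fibers of the map
\[
(x,a,b)\mapsto(x:a\cdot x:b\cdot x)\in\BP^4
\]
are affine spaces. Their tangent spaces are spanned by the vector fields $x_i\partial_{a_j}-x_j\partial_{a_i}$ and $x_i\partial_{b_j}-x_j\partial_{b_i}$. Since $\Phi$ vanishes on the preimage of $S'$, so do its derivatives along these fields. These derivatives have degree $e+1$ in $x$, and $e(e+1)<n$, so they are divisible by $\Phi$. Thus $\{\Phi=0\}$ is a union of fibers, and its image defines a hypersurface of degree $e$ containing $S'$.

So $S$ lies on a cone of degree $e$ with vertex at any general point of $\BP^5$. Since $n>e^3$, the surface $S$ is not a component of the intersection of all hypersurfaces of degree $e$ containing it. This intersection therefore contains an irreducible threefold $Y\supset S$. A general projection of $Y$ lies on a hypersurface of degree $e$, so $\deg Y\le e$. Since $n>3e$, we have $Y\subset X$. By the Lefschetz theorem, $Y$ is cut out on $X$ by a hypersurface. Hence $e\ge\deg Y\ge3s$.
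\end{proof}

\subsection{Proof of Theorem \ref{T:smooth}}

The double point divisor $(n-4)H-K$ of a general projection to $\BP^3$ is base point free \cite{BM}. So $\CO_S(n)$ has no higher cohomology by Kodaira vanishing, and
\[
h^0(\CO_S(n))=1+\sum_{j=1}^n(jn+1-\pi).
\]
On the other hand, taking hyperplane sections twice gives
\[
h^0(\CO_S(n))\ge\sum_{j=0}^n\sum_{i=0}^jh_\Gamma(i).
\]
Therefore
\begin{equation}\label{e:sum}
\sum_{j=1}^n\Big(\pi-\sum_{i=1}^j\big(n-h_\Gamma(i)\big)\Big)\le0 .
\end{equation}
By Lemma \ref{L:hilb}, for $j\le n$,
\[
\sum_{i=1}^j\big(n-h_\Gamma(i)\big)\le\frac{n^2-\max(0,n-3sj)^2}{6s}+125n .
\]
Substituting this and Lemma \ref{L:genus} into \eqref{e:sum}, we obtain
\[
128n^2\ge\frac1{6s}\sum_{j\ge1}\max(0,n-3sj)^2\ge\frac{(n-3s)^3}{54s^2}\ge\frac{(n-9)^3}{486}.
\]
This is false for $n\ge10^5$, which proves the degree bound.

Finally, let $X\in\CC_d$ be very general, and suppose that $[S]$ is not a multiple of $h^2$. Then $h^2$ and $[S]$ span a sublattice of finite index in the labelling, so $d\le3S^2-n^2$. We have $HK\le n(n-4)$, so \eqref{e:self} gives $S^2\le3n^2$. Hence $d\le8n^2<10^{11}$. \qed

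\end{document}
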